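\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Ad}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title[Non-vanishing modulo $\ell$ of cyclotomic $L$-values]{On the non-vanishing modulo $\ell$ of cyclotomic $L$-values over rational function fields}
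\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a non-isotrivial elliptic curve over $\Fq(T)$ with good reduction at infinity, and let $\ell$ be a prime other than the characteristic $p$. For every prime $\pp$ of $\Fq[T]$, we show that $L(E,\chi,1)$ is an $\ell$-adic unit for infinitely many characters $\chi$ of the $\pp$-cyclotomic $\ZZ_p^\infty$-extension, and that the same holds on each Teichm\"uller branch. There is no condition on $q$, on the degree of $\pp$ or on $E[\ell]$. For an arbitrary cuspidal representation of $\PGL_2$, we show that congruences with boundary symbols are the only obstruction. The main step is an independence theorem for the Teichm\"uller translates of a modular symbol, whose counterpart over $\QQ$ is conjectural.
\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be an elliptic curve over $\QQ$, and let $p$ and $\ell$ be distinct primes. Washington \cite{Wa} proved that almost all Dirichlet $L$-values in a cyclotomic $\ZZ_p$-tower are $\ell$-adic units, and one would like to know whether the normalised values $L(E,\chi,1)$ behave in the same way. These values are the Fourier coefficients of the function
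\begin{equation}\label{eq:teich}
b\longmapsto\sum_{\zeta}[\zeta b/p^n,\infty],
\end{equation}
where $[\,\cdot\,,\cdot\,]$ is the plus modular symbol of $E$ and $\zeta$ runs over the roots of unity in $\ZZ_p$ modulo $\pm1$. The difficulty is to exclude cancellation modulo $\ell$ among the terms of \eqref{eq:teich}. When there is only one term, the answer is known.

\begin{theorem}[He--Yan]\label{thm:HY}
Let $p\in\{2,3\}$. For every sufficiently ramified character $\chi$ of the cyclotomic $\ZZ_p$-extension of $\QQ$, the $\ell$-adic valuation of the normalised value $L(E,\chi,1)$ equals the depth to which the $p$-depleted modular symbol of $E$ is congruent to a boundary symbol.
\end{theorem}
\begin{proof}
See \cite[Theorems 1.5 and 1.12]{HY}.
\end{proof}

For $p\ge5$, the same conclusion is obtained in \cite{HY} under a conjecture on the independence of the terms of \eqref{eq:teich} \cite[Conjecture 1.2]{HY}. A homological form of this independence is studied in \cite{KS}. In the related case $\ell=p$, Geng and Zhai \cite{GZ} avoid the question by an archimedean estimate, which requires $p$ to be large in terms of $E$.

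In this article we treat the problem over $\Fq(T)$. For a prime $\pp$ of degree $d$, the analogue of \eqref{eq:teich} has $(q^d-1)/(q-1)$ terms, and we exclude cancellation for every $d$. The following example shows what is special about characteristic $p$.

\begin{example}\label{ex:intro}
Take $q=3$, $\pp=T^2+1$ and $Q=9^j$, and put $Y=T^Q$. Up to sign, the Teichm\"uller units modulo $\pp^Q=Y^2+1$ are $1$, $Y$, $Y+1$ and $Y-1$. The continued fractions of their quotients by $\pp^Q$ are
\[
[0;Y^2+1],\quad[0;Y,Y],\quad[0;Y-1,-Y-1],\quad[0;Y+1,1-Y].
\]
Their lengths do not grow with $j$.
\end{example}

\subsection{Main results}
From now on, $q$ is a power of $p$, $A=\Fq[T]$ and $K=\Fq(T)$. A \emph{prime} is a monic irreducible element of $A$. We fix a prime number $\ell\ne p$ and an isomorphism $\CC\cong\overline\QQ_\ell$, and we put $R=\overline\ZZ_\ell$.

For non-constant monic $D\in A$, a \emph{character modulo $D$} means a character of
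\[
U(D)=(A/D)^\times/\Fq^\times .
\]
The corresponding Galois characters are those which are split at $\infty$. A statement holds for \emph{sufficiently divisible} $k$ if it holds for all positive multiples of some $k_0\ge1$.

The $\pp$-cyclotomic extension of $K$ is its maximal abelian pro-$p$ extension that is unramified outside $\pp$ and split at $\infty$; see \cite[Chapter 12]{Ro}. Its Galois group $\cG_\pp\cong1+\pp A_\pp$ is a countable product of copies of $\ZZ_p$. The group $\Hom(\cG_\pp,\ZZ_p)$ of continuous homomorphisms is complete for the $p$-adic metric, and its surjective elements cut out the $\ZZ_p$-subextensions.

\begin{lthm}\label{thmA}
Let $E/K$ be a non-isotrivial elliptic curve with good reduction at $\infty$, and let $\pp$ be any prime.
\begin{itemize}
\item[(1)] Let $\omega$ be a character modulo $\pp$. For sufficiently divisible $k$, there is a character $\chi$ of $\cG_\pp$, of conductor $\pp^{q^k}$, such that $L(E,\omega\chi,1)\in R^\times$.
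\item[(2)] For all $\lambda$ in a dense $G_\delta$ subset of $\Hom(\cG_\pp,\ZZ_p)$, infinitely many characters $\chi$ factoring through $\lambda$ satisfy $L(E,\chi,1)\in R^\times$.
\end{itemize}
\end{lthm}

We deduce this from a dichotomy which needs no hypothesis at $\infty$. Let $\pi$ be a cuspidal automorphic representation of $\PGL_2$ over $K$. Define $L_v(X)$ by $L(\pi_v,s+\frac12)=L_v(q_v^{-s})$, where $q_v$ is the size of the residue field. For a primitive character $\chi$ modulo $D$ and a finite set of primes $\Sigma$, the series
\[
L_\infty(X)\prod_{v\notin\Sigma,\ v\nmid D}L_v\bigl(\chi(v)X^{\deg v}\bigr)
\]
is a polynomial over $R$. We write $L^\Sigma(\pi,\chi)$ for its value at $X=1$.

\begin{lthm}\label{thmB}
Let $I$ be an ideal of $R$. Exactly one of the following holds.
\begin{itemize}
\item[(a)] Let $\Sigma$ be any finite set of primes, $P\in A$ any non-constant monic polynomial, and $\chi_0$ any character modulo $P$. Then, for $Q=q^k$ with $k$ sufficiently divisible, there is a primitive character $\chi$ modulo $P^Q$ with
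\[
\chi^Q=\chi_0\quad\text{and}\quad L^\Sigma(\pi,\chi)\notin I.
\]
\item[(b)] There is a finite set $\Sigma$ such that $L^\Sigma(\pi,\chi)\in I$ for all but finitely many primitive characters $\chi$, of whatever conductor.
\end{itemize}
If $\pi$ is unramified at $\infty$ and $I\ne R$, then (a) holds.
\end{lthm}

Thus a single branch of a single tower has no divisibility beyond that shared by almost all twists, once finitely many Euler factors are removed.

The proof has three ingredients. First, as in Example~\ref{ex:intro}, the geodesic from $x^Q$ to $\infty$ consists of boundedly many pieces, separated by long excursions into the cusps. Second, $T^Q$ converges in the profinite completion of $A$ as $k$ becomes divisible. This gives a closed formula, independent of $Q$, for the analogue of \eqref{eq:teich} at any fixed rational function. Third, the limit of $T^Q$ is congruent to $T$ modulo each prime $v$, but not modulo $v^2$. The congruence identifies our formula with a modular symbol of one auxiliary cusp form. Its failure modulo $v^2$ allows us to separate the Teichm\"uller translates inside that form.

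\subsection{Boundary symbols and earlier work}
Case (b) occurs precisely when some depletion of the newform of $\pi$ is a \emph{boundary form} modulo $I$ (Definition~\ref{def:bdy}). This description of the obstruction follows Theorem~\ref{thm:HY}. Deducing non-vanishing modulo $\ell$ from the generation of homology, with the help of Dirichlet's theorem on primes, goes back to Stevens \cite{St} and Ash--Stevens \cite{AS}, and Lemma~\ref{lem:criterion} is a variant of their argument. The use of Frobenius to produce very good rational approximations is classical \cite{Ma}.

Modular symbols and modular elements over function fields were developed by Teitelbaum \cite{Te} and Tan \cite{Ta}. Twists by wildly ramified characters have been studied by monodromy methods in the limit $q\to\infty$; see \cite{Sa}. Here $q$ is fixed, and we know of no earlier case of Theorem~\ref{thmA} that is valid for all $q$.

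\subsection{Organisation}
Section~\ref{sec:symbols} sets up modular symbols and relates them to $L$-values. The independence theorem is proved in \S\ref{sec:general}, and Theorems~\ref{thmA} and~\ref{thmB} are deduced in \S\ref{sec:proofs}. In \S\ref{sec:remarks} we comment on the hypotheses and on the limits of the method.

\section{Modular symbols, boundary forms and $L$-values}\label{sec:symbols}
\subsection{Modular symbols}
Write $\Ad=K_\infty\times\Ad_f$ for the adeles of $K$ and $\widehat A=\prod_vA_v$. Let $\cO_\infty$ and $|\cdot|$ be the valuation ring and the absolute value of $K_\infty$. Put $G=\PGL_2$ and
\[
a(y)=\begin{psmallmatrix}y&0\\0&1\end{psmallmatrix},\quad
n(x)=\begin{psmallmatrix}1&x\\0&1\end{psmallmatrix},\quad
\bar n(x)=\begin{psmallmatrix}1&0\\x&1\end{psmallmatrix},\quad
w=\begin{psmallmatrix}0&1\\1&0\end{psmallmatrix}.
\]
A cusp form is a function $f\colon G(K)\backslash G(\Ad)\to\CC$ which is right invariant under an open subgroup and satisfies $\int_{\Ad/K}f(n(x)g)\,dx=0$ for all $g$. Let $\cA$ be the space of cusp forms fixed by $a(\cO_\infty^\times)$. It carries commuting actions, by right translation, of $G(\Ad_f)$ and of $w\in G(K_\infty)$. We denote the latter operator by $\iota$.

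A matrix over $K$ or $K_\infty$ that appears as the \emph{argument} of $f$ is placed at $\infty$. An element of $G(K)$ that \emph{acts} on $f$ does so through $G(\Ad_f)$. Hence $(\gamma f)(\gamma g)=f(g)$ for $\gamma\in G(K)$ and $g\in G(K_\infty)$.

For each cusp form $f$ we have
\begin{equation}\label{eq:vanish}
f(n(x)a(y)\kappa)=0\qquad(x\in K_\infty,\ \kappa\in G(\cO_\infty))
\end{equation}
once $|y|$ is large. Indeed, as a function of $x\in\Ad$ the left side is invariant under $K+yJ$ for a fixed open subgroup $J$. This group is all of $\Ad$ for large $|y|$, so the function equals its integral.

\begin{defn}
Let $f\in\cA$ and let $r\ne s$ be points of $\PP^1(K)$. Choose $\gamma\in G(K)$ with $\gamma0=r$ and $\gamma\infty=s$. The \textbf{modular symbol} of $f$ is
\[
[r,s]_f=\sum_{m\in\ZZ}f(\gamma a(T^m)).
\]
\end{defn}
The sum is finite, by \eqref{eq:vanish} applied to $\gamma^{-1}f$ and $(\gamma w)^{-1}\iota f$. It does not depend on $\gamma$, since $K^\times\subset T^\ZZ\cO_\infty^\times$. The symbol is not additive in general, but it becomes so across a long excursion into a cusp.

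\begin{lemma}\label{lem:basic}
Let $f\in\cA$.
\begin{itemize}
\item[(1)] We have $[\gamma r,\gamma s]_{\gamma f}=[r,s]_f$ for $\gamma\in G(K)$, and $[s,r]_f=[r,s]_{\iota f}$.
\item[(2)] If $r,s\in K$ and $|r-s|$ is large enough in terms of $f$, then
\[
[r,s]_f=[r,\infty]_f+[\infty,s]_f.
\]
\item[(3)] Fix $x\ne s$ in $\PP^1(K)$. If $r\neq x$ is close enough to $x$ in $\PP^1(K_\infty)$, then
\[
[r,s]_f=[r,x]_f+[x,s]_f\quad\text{and}\quad[s,r]_f=[s,x]_f+[x,r]_f.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) follows from the definition and the relation $wa(y)=a(y^{-1})w$. For (2), take $\gamma=\begin{psmallmatrix}s&r\\1&1\end{psmallmatrix}$, so that
\[
\gamma a(y)=n(r)\,a((s-r)y)\,\bar n(y).
\]
Choose $\varepsilon<1$ such that $\bar n(y)\in G(K_\infty)$ fixes $f$ for $|y|\le\varepsilon$. For these $y$ we have $f(\gamma a(y))=f(n(r)a((s-r)y))$. If $|r-s|$ is large, then by \eqref{eq:vanish} the left side vanishes for $\varepsilon<|y|\le1$, and the right side vanishes for all $|y|>\varepsilon$. So the terms of $[r,s]_f$ with $m\le0$ add up to $[r,\infty]_f$, and the term $m=0$ is zero.

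The same argument for $(s,r,\iota f)$ shows that the terms with $m\ge0$ add up to $[s,\infty]_{\iota f}=[\infty,s]_f$. This proves (2). Part (3) follows on moving $x$ to $\infty$.
\end{proof}

\subsection{Boundary forms}
Fix an ideal $I$ of $R$. For $z,z'\in\CC$ we write $z\equiv z'$ if $z-z'\in I$. Let $\Gamma(M)\subset\SL_2(A)$ be the principal congruence subgroup of level $M\neq0$.

\begin{defn}\label{def:bdy}
We call $f\in\cA$ a \textbf{boundary form} modulo $I$ if there is an $M$ such that
\[
[\gamma r,\delta s]_f\equiv[r,s]_f\qquad(\gamma,\delta\in\Gamma(M))
\]
whenever both sides are defined. These forms make up an $R$-module $\cB$.
\end{defn}

For a prime $v$, the \emph{depletion operator} $e_v$ is the average over $n(A_v)$ minus the average over $n(v^{-1}A_v)$. It is an idempotent which commutes with $a(A_v^\times)$. We put $e_\Sigma=\prod_{v\in\Sigma}e_v$.

\begin{lemma}\label{lem:stable}
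The module $\cB$ is stable under $\iota$, $G(K)$ and $\SL_2(\Ad_f)$, and under $ge_vg^{-1}$ for $g\in G(K_v)$. If $f\in\cA$ is fixed by $a(\widehat A^\times)$ and $yf\in\cB$ for some $y\in G(\Ad_f)$, then $f\in\cB$.
\end{lemma}
\begin{proof}
Stability under $\iota$ and $G(K)$ follows from Lemma~\ref{lem:basic}(1), because each $G(K)$-conjugate of $\Gamma(M)$ contains some $\Gamma(M')$. By strong approximation, an element of $\SL_2(\Ad_f)$ acts on a given form as some element of $\SL_2(K)$ does. The operator $ge_vg^{-1}$ acts on a given form as a $\ZZ[1/p]$-linear combination of elements of $\SL_2(K_v)$, and $p\in R^\times$. The last assertion holds because $G(\Ad_f)=a(K^\times)\,\SL_2(\Ad_f)\,a(\widehat A^\times)$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $f\in\cA$, let $M\in A$ be non-constant and let $B>1$. Suppose that $[b/c,\infty]_f$ is constant modulo $I$ as $b$ and $c$ range over the irreducible polynomials in $1+MA$ with $|b/c|\ge B$. Then $f\in\cB$.
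\end{lemma}
\begin{proof}
After replacing $M$ by a multiple, we may assume that $\Gamma=\Gamma(M)$ fixes $f$. We omit $f$ from the notation.

Let $r\in\Gamma\cdot1$, and write $r=b_0/c_0$ with $b_0,c_0\in1+MA$ coprime. By Dirichlet's theorem \cite[Chapter 4]{Ro}, there is an irreducible $c=c_0+yb_0$ with $y\in MA$ arbitrarily large. There is then an irreducible $b\in b_0+McA$ with $|b/c|\ge B$. Invariance under $\Gamma$ and Lemma~\ref{lem:basic}(3) give
\[
[b/c,\infty]=[\bar n(y)r,\infty]=[r,-1/y]=[r,0]+[0,-1/y]=[r,0]+[0,\infty].
\]
Hence there is a constant $C$ such that $[r',s']\equiv C$ for all $r'\in\Gamma\cdot1$ and $s'\in\Gamma\cdot0$.

Now let $r\ne s$ be arbitrary, and pick such points $r'\ne r$ and $s'\ne s$. Using the unipotent elements of $\Gamma$ that fix $r$, we can move $r'$ arbitrarily close to $r$ without changing $[r',r]$. We can then do the same for $s'$ and $s$. Two applications of Lemma~\ref{lem:basic}(3) yield\[
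[r,s]\equiv C-[r',r]-[s,s'].
\]
The right side is unchanged if we apply $\gamma\in\Gamma$ to $(r',r)$ and $\delta\in\Gamma$ to $(s,s')$.
\end{proof}

\begin{lemma}\label{lem:spherical}
If $f\in\cB$ is fixed by $G(\cO_\infty)$, then $f(g)\in I$ for all $g\in G(K_\infty)$.
\end{lemma}
\begin{proof}
View $f$ as a function on the vertices of the Bruhat--Tits tree at $\infty$. Then $[r,s]_f$ is the sum of $f$ along the geodesic from $r$ to $s$. Let $M$ be as in Definition~\ref{def:bdy} and put $\Omega=\Gamma(M)\cdot\infty$. This set accumulates at every rational point, so it is dense in $\PP^1(K_\infty)$. There is a constant $C$ with $[r,s]_f\equiv C$ for all distinct $r,s\in\Omega$.

For a vertex $z$ and $r\in\Omega$, let $\rho_z(r)$ be the sum of $f$ along the ray from $z$ to $r$, omitting $z$. If $r$ and $s$ lie in different directions from $z$, then
\[
f(z)+\rho_z(r)+\rho_z(s)\equiv C.
\]
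There are at least three directions, so the class $\rho_z$ of $\rho_z(r)$ modulo $I$ does not depend on $r$. Moreover $f(z)\equiv C-2\rho_z$.

If $z'$ is adjacent to $z$, then $\rho_z\equiv f(z')+\rho_{z'}\equiv C-\rho_{z'}$. Therefore $f$ modulo $I$ depends only on the parity of the vertex. By \eqref{eq:vanish}, $f$ vanishes at vertices of both parities.
\end{proof}

\subsection{Twisted $L$-values}
Let $\psi=\prod\psi_v$ be the character of $\Ad/K$ attached to $dT$. Its conductor is $A_v$ at each prime $v$, and $T^{-2}\cO_\infty$ at $\infty$. The newform of $\pi$ is
\[
f_\pi(g)=\sum_{\xi\in K^\times}W(a(\xi)g)\qquad(g\in G(\Ad)),
\]
where $W=\prod W_v$ is the product of the local new vectors \cite{JL,Ca}. It lies in $\cA$ and is fixed by $n(\widehat A)$ and $a(\widehat A^\times)$. We normalise it so that
\[
\sum_mW_v(a(v^m))X^m=L_v(X),\qquad\sum_mW_\infty(a(T^{-m}))X^m=X^2L_\infty(X).
\]
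These series have coefficients in $R$, since Hecke eigenvalues are algebraic integers and $q\in R^\times$.

The operator $e_v$ multiplies $W_v(a(y))$ by the indicator function of $A_v^\times$. Hence, for $x\in K_\infty$,
\begin{equation}\label{eq:fourier}
\sum_m(e_\Sigma f_\pi)\bigl(n(x)a(T^{-m})\bigr)X^m
=X^2L_\infty(X)\sum_{\xi}c(\xi)\,\psi_\infty(\xi x)\,X^{\deg\xi}.
\end{equation}
Here $\xi$ runs over the non-zero elements of $A$ that are prime to $\Sigma$, and $c(\xi)=\prod_{v\ne\infty}W_v(a(\xi))$.

\begin{lemma}\label{lem:interp}
For a character $\chi$ modulo $D$, put
\[
\theta^\Sigma(\chi)=\sum_{b\in U(D)}\overline\chi(b)\,[b/D,\infty]_{e_\Sigma f_\pi}.
\]
If $\chi$ is primitive, then $\theta^\Sigma(\chi)\in R^\times L^\Sigma(\pi,\chi)$. If $\chi$ is imprimitive, and each prime $v\mid D$ satisfies $v^2\mid D$ and $v\in\Sigma$, then $\theta^\Sigma(\chi)=0$.
\end{lemma}
\begin{proof}
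Put $x=b/D$ in \eqref{eq:fourier}. The left side is then a polynomial whose value at $X=1$ is the modular symbol. Multiply by $\overline\chi(b)$ and sum over $b\in(A/D)^\times$.

If $\chi$ is primitive, then $\sum_b\overline\chi(b)\psi_\infty(\xi b/D)$ is $\chi(\xi)$ times a Gauss sum. The Gauss sum divides $q^{\deg D}$, so it lies in $R^\times$. Passing from $(A/D)^\times$ to $U(D)$ on the left, and to monic $\xi$ on the right, divides both sides by $q-1$. This gives the first assertion.

In the second case, $\chi$ factors through $(A/(D/v))^\times$ for some $v$, and $v\nmid\xi$. So the sum over each class of $b$ modulo $D/v$ vanishes.
\end{proof}

\section{General results on Frobenius powers of cusps}\label{sec:general}
Let $x\in K\setminus A$. List the convergents of its continued fraction in reverse order as $x=x_0,x_1,\dots,x_N=\infty$, and write $x_i=u_i/d_i$ in lowest terms. Then $N\ge2$, $d_N=0$, and
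\[
\deg d_0>\dots>\deg d_{N-1}=0,\qquad
\gamma_i:=\begin{pmatrix}u_{i+1}&u_i\\d_{i+1}&d_i\end{pmatrix}\in\GL_2(A)\quad(0\le i<N).
\]
Throughout this section $Q=q^k$, and $\gamma^{(Q)}$ is obtained from a matrix $\gamma$ by raising its entries to the power $Q$.

\begin{lemma}\label{lem:frob}
Let $f\in\cA$. If $Q$ is large enough in terms of the finite set $G(\widehat A)f$, then
\[
[x^Q,\infty]_f=\sum_{i=0}^{N-1}[x_i^Q,x_{i+1}^Q]_f .
\]
\end{lemma}
\begin{proof}
For $i\le N-2$, the inverse of $\gamma_i^{(Q)}\in\GL_2(A)$ carries the points $x_i^Q$, $x_{i+1}^Q$ and $\infty$ to $0$, $\infty$ and $-(d_i/d_{i+1})^Q$. The last of these has absolute value at least $q^Q$. Parts (1) and (2) of Lemma~\ref{lem:basic} therefore give
\[
[x_i^Q,\infty]_f=[x_i^Q,x_{i+1}^Q]_f+[x_{i+1}^Q,\infty]_f.\qedhere
\]
\end{proof}

We can now prove the independence theorem. If $P$ is a prime whose degree divides $k$, then the elements $g_j^Q$ below are Teichm\"uller units modulo $P^Q$.

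\begin{theorem}\label{thm:indep}
Let $P\in A$ be non-constant and monic, and let $g_1,\dots,g_J\in A$ represent distinct elements of $U(P)$. Let $f_1,\dots,f_J\in\cA$ be fixed by $n(\widehat A)$ and $a(\widehat A^\times)$. Suppose that $e_\Sigma f_1\notin\cB$ for every finite set of primes $\Sigma$. Then, for sufficiently divisible $k$, the function
\[
\Phi_Q(b)=\sum_{j=1}^J[bg_j^Q/P^Q,\infty]_{f_j}
\]
on $(A/P^Q)^\times$ is not constant modulo $I$.
\end{theorem}
\begin{proof}
For $g\in G(\Ad_f)$ and a set of primes $S$, write $g=g_Sg^S$, where $g_S$ and $g^S$ are the components of $g$ in $S$ and outside $S$. Let $S_0$ be the set of primes dividing $P$.

We apply the notation above to $x=g_j/P$, taking $u_0=g_j$ and $d_0=P$. The dependence on $j$ is suppressed. Put
\[
r_i=x_i-x,\qquad h_i=n(-x)\gamma_i\in\GL_2(A[1/P]),\qquad
\kappa_i=\gamma_i^{-1}\,n(x)^{S_0}\in\GL_2(\widehat A).
\]
Then $h_i0=r_i$ and $h_i\infty=r_{i+1}$, with $r_0=0$ and $r_N=\infty$. Outside $S_0$, the element $\kappa_i$ agrees with $h_i^{-1}$.

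\medskip\noindent\emph{Step 1: the limit of $\Phi_Q$.}
Let $t\in K^\times$ be a unit at the primes of $S_0$, and let $b\in A$ be congruent to $t$ modulo $P^Q$. Since $n(\widehat A)$ fixes $f_j$, we have $n(-bx^Q)f_j=n(-tx^Q)_{S_0}f_j$. Applying Lemma~\ref{lem:basic}(1) with $n(-bx^Q)$, $a(t)^{-1}$ and $n(x^Q)$ in turn, we obtain
\[
[bx^Q,\infty]_{f_j}=[x^Q,\infty]_{f'},\qquad f'=n(x^Q)^{S_0}\,a(t)^{-1}f_j.
\]
The $G(\widehat A)$-orbit of $f'$ does not depend on $Q$. By Lemma~\ref{lem:frob}, for large $Q$,
\[
[bx^Q,\infty]_{f_j}=\sum_i[0,\infty]_{\kappa_i^{(Q)}a(t)^{-1}f_j}.
\]

Let $\tau$ be the ring endomorphism of $\widehat A$ which, in each $A_v$, sends an element to the Teichm\"uller lift of its residue class. If $\deg v$ divides $k$, then $z^Q-\tau(z)\in v^QA_v$ for all $z\in A_v$. Hence, if $k$ is sufficiently divisible in terms of $t$, then $\Phi_Q(b)$ equals
\[
\Phi(t):=\sum_j\sum_i[0,\infty]_{\tau(\kappa_i)a(t)^{-1}f_j}.
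\]
So it suffices to find two values of $t$ at which $\Phi$ differs modulo $I$. Assume instead that $\Phi$ is constant modulo $I$.

\medskip\noindent\emph{Step 2: an auxiliary boundary form.}
Fix $t_1\in A$ prime to $P$. Let $S$ be a finite set containing the primes dividing $Pt_1$, such that $G(A_v)$ fixes every $f_j$ for $v\notin S$. Put
\[
F_i=\bigl(h_i\tau(\kappa_i)\bigr)_S\,a(t_1)^{-1}f_j .
\]
Let $M$ be a large power of $\prod_{v\in S}v$. Let $t_0=b/c$, where $b,c\in1+MA$ are irreducible and $|b|>|c|$. For $M$ large enough, $a(t_0)_S$ fixes all the forms $F_i$. It also fixes $a(t_1)^{-1}f_j$.

At a prime $v\notin S$, the valuation of $t_0$ is $0$ or $\pm1$. So $a(t_0t_1)^{-1}f_j$ is fixed by the kernel of $\GL_2(A_v)\to\GL_2(A/v)$. Since $\tau(\kappa_i)$ is congruent to $h_i^{-1}$ modulo $v$, it follows that
\[
\tau(\kappa_i)\,a(t_0t_1)^{-1}f_j=(a(t_0)h_i)^{-1}F_i.
\]
Consequently,
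\[
\Phi(t_0t_1)=\sum_j\sum_i[t_0r_i,t_0r_{i+1}]_{F_i}.
\]
If $|t_0|$ is large and $i\le N-2$, then Lemma~\ref{lem:basic} splits the $i$th symbol as
\[
[t_0r_i,\infty]_{F_i}+[t_0r_{i+1},\infty]_{\iota F_i}.
\]
The terms involving $r_0=0$ do not depend on $t_0$. For $r\in K^\times$ and $f\in\cA$, we have $[t_0r,\infty]_f=[t_0,\infty]_{a(r)^{-1}f}$. Hence $\Phi(t_0t_1)$ differs by a constant from $[t_0,\infty]_F$, where
\begin{equation}\label{eq:F}
F=\sum_j\Bigl(\,\sum_{i=1}^{N-1}a(r_i)^{-1}F_i+\sum_{i=0}^{N-2}a(r_{i+1})^{-1}\iota F_i\Bigr).
\end{equation}
By Lemma~\ref{lem:criterion}, we have $F\in\cB$ for every choice of $t_1$.

\medskip\noindent\emph{Step 3: distinguishing one term.}
The terms of \eqref{eq:F} are indexed by triples $\nu=(j,i,r)$ with $r\in\{r_i,r_{i+1}\}\setminus\{0,\infty\}$. Each has the form $y_\nu f_j$ or $y_\nu\iota f_j$ with $y_\nu\in G(\Ad_f)$. At a prime $v\mid t_1$,
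\[
y_{\nu,v}=a(r)^{-1}\,h_i\,\tau(h_i)^{-1}\,a(t_1)^{-1}.
\]
Define a morphism $Z_\nu\colon\PP^1_K\to\PP^1_K$, in a new variable $Y$, by
\[
Z_\nu(Y)=a(r)^{-1}h_i\cdot\bigl(-d_i(Y)/d_{i+1}(Y)\bigr).
\]
Let $\vartheta_v\in A_v$ be the component of $\tau(T)$ at $v$, which is a root of $v$. Since $h_i^{-1}\infty=-d_i/d_{i+1}$, we have $y_{\nu,v}\infty=Z_\nu(\vartheta_v)$.

The degree of $Z_\nu$ is $\deg d_i$. This equals $\deg P$ only for $i=0$, in which case $r=r_1$. The transformation $a(r_1)^{-1}h_0$ sends $0$, $\infty$ and $-P/d_1$ to $0$, $1$ and $\infty$. So for $i=0$,
\begin{equation}\label{eq:Z}
1-\frac1{Z_\nu(Y)}=\frac{d_1(Y)}{P(Y)}\cdot\frac{P(T)}{d_1(T)}.
\end{equation}
This determines $d_1$ up to a factor in $\Fq^\times$. As $\det\gamma_0\in\Fq^\times$, the class of $d_1$ in $U(P)$ is $g_j^{-1}$, so \eqref{eq:Z} determines $j$.

Write $*$ for the index with $j=1$ and $i=0$. We have shown that $Z_*\ne Z_\nu$ for all $\nu\ne*$.

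\medskip\noindent\emph{Step 4: removing the other terms.}
Distinct morphisms $\PP^1_K\to\PP^1_K$ agree at only finitely many closed points. We can therefore choose distinct primes $v_\nu\nmid P$, one for each $\nu\ne*$, with the following properties at $v=v_\nu$: the group $G(A_v)$ fixes every $f_j$, and $Z_*(\vartheta_v)\ne Z_\nu(\vartheta_v)$. Let $\Sigma$ be the set of these primes, and take $t_1=\prod_{v\in\Sigma}v^m$.

Let $v=v_\nu$. As $m\to\infty$, the vertices $y_{*,v}G(A_v)$ and $y_{\nu,v}G(A_v)$ of the tree at $v$ converge to the distinct ends $Z_*(\vartheta_v)$ and $Z_\nu(\vartheta_v)$. Fix $m$ so large that these two vertices differ for every $\nu\neq*$. The Cartan decomposition gives $k_v\in G(A_v)$ and $s\ge1$ with
\[
y_{*,v}^{-1}\,y_{\nu,v}\in k_v\,a(v^{-s})\,G(A_v).
\]
Put $\eta_v=(y_{*,v}k_v)\,e_v\,(y_{*,v}k_v)^{-1}$. The form $a(v^{-s})f_j$ is fixed by $n(v^{-1}A_v)$, so $e_v$ kills it. Hence $\eta_v$ kills the term of \eqref{eq:F} indexed by $\nu$.

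The operators $\eta_v$ commute with one another, and $k_v$ fixes $f_1$. Therefore
\[
\Bigl(\prod_{v\in\Sigma}\eta_v\Bigr)F=y_*\Bigl(\prod_{v\in\Sigma}k_v\Bigr)\,\iota\,e_\Sigma f_1.
\]
By Step 2 and Lemma~\ref{lem:stable}, the left side lies in $\cB$. The same lemma then gives $e_\Sigma f_1\in\cB$, contrary to our hypothesis.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thmB}}
Cases (a) and (b) exclude each other, since (a) produces infinitely many characters for each $\Sigma$.

Suppose first that $e_\Sigma f_\pi\in\cB$ for some $\Sigma$, and let $M$ be as in Definition~\ref{def:bdy}. Let $\chi$ be primitive modulo $D$, with $D\nmid M$. Primitive vectors in $A^2$ that are congruent modulo $M$ are equivalent under $\Gamma(M)$. The symbol $[b/D,\infty]_{e_\Sigma f_\pi}$ is also periodic in $b$ with period $D$. So its class modulo $I$ depends only on $b$ modulo $\gcd(D,M)$.

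Since $\chi$ is primitive, it follows that $\theta^\Sigma(\chi)\in I$. By Lemma~\ref{lem:interp}, we have $L^\Sigma(\pi,\chi)\in I$. Thus (b) holds.

Suppose next that no $e_\Sigma f_\pi$ lies in $\cB$. Let $\Sigma$, $P$ and $\chi_0$ be as in (a). We may add the primes dividing $P$ to $\Sigma$, since this does not change the $L$-values in question.

The map $g\mapsto g^Q$ identifies $U(P)$ with the subgroup of $Q$th powers in $U(P^Q)$. The index $H$ of this subgroup is a power of $p$. Let $g_j$ run over representatives of $U(P)$, and put $f_j=\overline\chi_0(g_j)\,e_\Sigma f_\pi$. Orthogonality of characters gives
\[
\Phi_Q(b)=\frac1H\sum_{\substack{\chi\bmod P^Q\\ \chi^Q=\chi_0}}\chi(b)\,\theta^\Sigma(\chi).
\]
By Theorem~\ref{thm:indep}, some value of $\Phi_Q$ lies outside $I$ when $k$ is sufficiently divisible. As $H\in R^\times$, one of these characters satisfies $\theta^\Sigma(\chi)\notin I$. By Lemma~\ref{lem:interp}, this character is primitive and $L^\Sigma(\pi,\chi)\notin I$. Thus (a) holds.

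Finally, suppose that $\pi$ is unramified at $\infty$ and that $e_\Sigma f_\pi\in\cB$ for some $\Sigma$. Lemma~\ref{lem:spherical} and the coefficient of $X^2$ in \eqref{eq:fourier} show that
\[
\sum_{\xi\in\Fq^\times}\psi_\infty(\xi x)\in I\qquad(x\in K_\infty).
\]
At $x=T^{-1}$ this sum is $-1$. Hence $I=R$.\qed

\subsection{Proof of Theorem~\ref{thmA}}
By \cite[\S9]{De} and \cite{JL}, there is a cuspidal representation $\pi$ of $\PGL_2$ over $K$ with $L(\pi\otimes\chi,s)=L(E,\chi,s+\frac12)$ for all $\chi$. It is unramified at $\infty$, because $E$ has good reduction there.

If the conductor of $\chi$ is a large enough power of $\pp$, then the Euler factor of $\pi\otimes\chi$ at $\pp$ is trivial. In that case $L(E,\chi,1)=L^\emptyset(\pi,\chi)\in R$. Case (a) of Theorem~\ref{thmB} holds for the maximal ideal of $R$.

For (1), take $P=\pp$ and $\chi_0=\omega$, and require that $\deg\pp$ divide $k$. We obtain a character $\chi'$ of conductor $\pp^Q$ with $\chi'^{\,Q}=\omega=\omega^Q$ and $L(E,\chi',1)\in R^\times$. Then $\chi=\chi'\omega^{-1}$ has $p$-power order and conductor $\pp^Q$, as required.

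For (2), write $\lambda_n=\exp(2\pi i\lambda/p^n)$. Let $V_m$ be the set of $\lambda$ such that, for some $n$, the conductor of $\lambda_n$ is divisible by $\pp^m$ and $L(E,\lambda_n,1)\in R^\times$. This set is open, because $\lambda_n$ depends only on $\lambda$ modulo $p^n$.

To see that $V_m$ is dense, fix $\lambda$ and $n$. Regard $\chi_0=\lambda_n$ as a character modulo a power of $\pp$. Theorem~\ref{thmB} gives $Q=p^j$ and a character $\chi$ of $\cG_\pp$, of conductor divisible by $\pp^m$, with $\chi^Q=\lambda_n$ and $L(E,\chi,1)\in R^\times$.

The order of $\chi\lambda_{n+j}^{-1}$ divides $p^j$. Since $\cG_\pp$ is a product of copies of $\ZZ_p$, this character equals $\lambda'_j$ for some $\lambda'\in\Hom(\cG_\pp,\ZZ_p)$. Then $(\lambda+p^n\lambda')_{n+j}=\chi$, so $\lambda+p^n\lambda'\in V_m$. By Baire's theorem, $\bigcap_mV_m$ is a dense $G_\delta$ set, and it has the required property.\qed

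\section{Examples and remarks}\label{sec:remarks}
\begin{example}
Return to Example~\ref{ex:intro}. Up to sign, the inverses of $1$, $T$, $T+1$ and $T-1$ modulo $\pp$ are $1$, $T$, $T-1$ and $T+1$. The four functions \eqref{eq:Z} are therefore the products of $(T^2+1)/(Y^2+1)$ with
\[
1,\qquad\frac YT,\qquad\frac{Y-1}{T-1},\qquad\frac{Y+1}{T+1}.
\]
At $Y=\vartheta_v$, for a prime $v$ of degree at least $3$, they are distinct but all congruent to $1$ modulo $v$. This is why $t_1$ in Step 4 has to contain higher powers of the auxiliary primes.
\end{example}

\begin{remark}
If $E$ has split multiplicative reduction at $\infty$, then $f_\pi$ is a harmonic cochain and $[r,s]_{f_\pi}$ is a modular symbol in the sense of \cite{Te}. Theorem~\ref{thmB} applies, but we have not determined for which $I$ case (b) occurs. Since $\infty$ splits in all the fields concerned, the Birch and Swinnerton-Dyer formula suggests that the Tamagawa number at $\infty$ contributes to every twisted value. So one should not expect Theorem~\ref{thmA} to hold with no hypothesis at $\infty$.
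\end{remark}

\begin{remark}
Theorem~\ref{thmA} concerns infinitely many characters, whereas Theorem~\ref{thm:HY} concerns almost all of them. The stronger conclusion is not to be expected for $\cG_\pp$. For each prime $v\ne\pp$, infinitely many characters of $\cG_\pp$ are trivial at $v$, and the Tamagawa number at $v$ contributes to their $L$-values in the same way.
\end{remark}

\begin{remark}
The argument depends on the additivity of $x\mapsto x^Q$, through Lemma~\ref{lem:frob}. It does not apply to \eqref{eq:teich} over $\QQ$, and \cite[Conjecture 1.2]{HY} remains open.
\end{remark}

\begin{thebibliography}{99}
\bibitem[AS]{AS} A.~Ash and G.~Stevens, \emph{Modular forms in characteristic $\ell$ and special values of their $L$-functions}, Duke Math. J. \textbf{53} (1986), 849--868.
\bibitem[Ca]{Ca} W.~Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. \textbf{201} (1973), 301--314.
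\bibitem[De]{De} P.~Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, in Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973.
\bibitem[GZ]{GZ} H.~Geng and S.~Zhai, \emph{On Greenberg's conjecture for elliptic curves}, arXiv:2612.29268.
\bibitem[HY]{HY} W.~He and X.~Yan, \emph{Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values}, arXiv:2612.21606.
\bibitem[JL]{JL} H.~Jacquet and R.~P.~Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.
\bibitem[KS]{KS} M.~Kim and H.-S.~Sun, \emph{Modular symbols and modular $L$-values with cyclotomic twists}, preprint.
\bibitem[Ma]{Ma} K.~Mahler, \emph{On a theorem of Liouville in fields of positive characteristic}, Canad. J. Math. \textbf{1} (1949), 397--400.
\bibitem[Ro]{Ro} M.~Rosen, \emph{Number theory in function fields}, Graduate Texts in Math. 210, Springer, 2002.
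\bibitem[Sa]{Sa} W.~Sawin, \emph{The equidistribution of $L$-functions of twists by Witt vector Dirichlet characters over $\Fq[T]$}, preprint, 2018.
\bibitem[St]{St} G.~Stevens, \emph{The cuspidal group and special values of $L$-functions}, Trans. Amer. Math. Soc. \textbf{291} (1985), 519--550.
\bibitem[Ta]{Ta} K.-S.~Tan, \emph{Modular elements over function fields}, J. Number Theory \textbf{45} (1993), 295--311.
\bibitem[Te]{Te} J.~Teitelbaum, \emph{Modular symbols for $\Fq(T)$}, Duke Math. J. \textbf{68} (1992), 271--295.
\bibitem[Wa]{Wa} L.~C.~Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\ZZ_p$-extension}, Invent. Math. \textbf{49} (1978), 87--97.
\end{thebibliography}
\end{document}
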